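# Sharp Bounds for Competing Risks under Positive Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines what positive or negative dependence between a failure time and a censoring time identifies when no copula family is specified. We find the sharp bounds on the failure probability under each of eleven standard dependence notions. Seven positive notions give the same interval, whose lower end is the largest conditional cumulative incidence. They include association and stochastic monotonicity of failure in censoring, and they do not sign the bias of the Kaplan–Meier estimator. The other four do. We also characterize the joint identified set of both marginal curves under quadrant dependence, and we give the sharp lower bound implied by Kendall's tau. Finally, a departure from independence of size $c$ in Kolmogorov distance can bias Kaplan–Meier by order $\sqrt c$, and we find the exact leading constant.

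## 1 Introduction

In this paper we determine what the sign of the dependence between two competing risks reveals about their distributions. A patient has a failure time $T$ and a censoring time $C$. Only the earlier one is recorded, together with its type. If $T$ and $C$ are independent, the Kaplan–Meier estimator recovers the distribution of $T$. The data can never refute independence (Tsiatis, 1975), but without it they only place that distribution between the bounds of Peterson (1976), which are usually wide.

Researchers often know something in between. Patients who drop out early may be those who would fail early, and two causes of death may share risk factors. It is then common to assume positive dependence and to read the Kaplan–Meier curve as optimistic. That reading is justified within the usual parametric families. To our knowledge, the bounds implied by the sign alone have not been derived. Willems, Beyhum and Van Keilegom (2025, Appendix H), whose method rests on Peterson's bounds, list the use of positive dependence as a problem for future research.

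We solve this problem. Among individuals still under observation at time $t$, take the share who are later seen to fail by time $s$, and maximize this share over $t\le s$. The result is the sharp lower bound on $\Pr(T\le s)$ under positive quadrant dependence. It remains sharp under six stronger notions, even when they are imposed together. Four other notions raise the bound to the Kaplan–Meier value. The dividing line is not symmetric. If $C$ is stochastically increasing in $T$, Kaplan–Meier is optimistic. If $T$ is stochastically increasing in $C$, it can be pessimistic by an amount arbitrarily close to one.

Our second contribution is a sensitivity analysis that needs no copula family. We allow quadrant dependence to fail by at most $c$ and obtain bounds that are sharp for the whole curve at once. We then allow departures of size $c$ from independence in both directions, and show that the worst-case bias is asymptotic to an explicit multiple of $\sqrt c$. Last, we show how little a lower bound on Kendall's tau can imply. With constant hazards, knowing that tau is at least $1/2$ does not improve Peterson's lower bound.

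**Related Literature** Crowder (1991) and Bedford and Meilijson (1997) describe the pairs of marginals compatible with the data when dependence is unrestricted. Recent work in that setting includes Willems et al. (2025) and Komiyama and Matsuda (2026). Our Theorem 2 adds a dependence restriction to their problem.

The closest earlier bounds are those of Slud and Rubinstein (1983), who restrict the ratio of the failure hazards of censored and uncensored individuals. The validity of our Kaplan–Meier bound is essentially their case of a ratio of at least one. Klein and Moeschberger (1988), Zheng and Klein (1995), Carrière (1995) and Rivest and Wells (2001) specify a copula or a family of copulas. We use the equations of Zheng and Klein and of Carrière to fit a given copula to the data. Other approaches rely on covariates or parametric marginals (Heckman and Honoré, 1989; Honoré and Lleras-Muney, 2006; Czado and Van Keilegom, 2023; Tedesco, 2026). We use neither.

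In a different problem, with known marginals of ordinal potential outcomes, Mandel and Rodan (2026) also find that positive dependence need not make the value under independence a bound. Our use of a Kolmogorov distance as a sensitivity parameter follows Kline and Santos (2013).

**Notation** We write $F(r)=\Pr(T\le r)$, $S_T=1-F$, $S_C(t)=\Pr(C>t)$ and $H(r,t)=\Pr(T>r,C>t)$. The infimum of the empty set is $\infty$. A nonnegative function $f$ is TP2 if $f(x,y)f(x',y')\ge f(x,y')f(x',y)$ whenever $x\le x'$ and $y\le y'$.

## 2 Competing Risks and Signed Dependence

The times $T$ and $C$ take values in $(0,\infty]$, where $\infty$ stands for an event that never occurs. We observe $Y=\min\{T,C\}$ and $\Delta=\mathbf 1\{T<C\}$. Their law is described by

$$
G_j(t):=\Pr(Y\le t,\ \Delta=j),\qquad G:=G_0+G_1,\qquad \pi:=1-G .
$$

The following assumption is maintained throughout.

**Assumption 1 (Observed Law).** *$G_0$ and $G_1$ are continuous and strictly increasing on $[0,\infty)$, with $G(0)=0$ and $G(t)\to1$ as $t\to\infty$.*

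A *model* is a law of $(T,C)$ that has $\Pr(T=C)=0$ and generates $(G_0,G_1)$. Define

$$
\Lambda_j(t):=\int_0^t\frac{dG_j}{\pi},\qquad S_T^\circ:=e^{-\Lambda_1},\qquad S_C^\circ:=e^{-\Lambda_0},\qquad F^\circ:=1-S_T^\circ .
$$

Then $S_T^\circ S_C^\circ=\pi$, and the independent law with these marginals is a model. The function $S_T^\circ$ is the limit of the Kaplan–Meier estimator.

The next lemma collects restrictions due to Peterson (1976) and Crowder (1991). Let

$$
B(r,t):=1-G_1(r)-G_0(t).
$$

Call a pair $(S_T,S_C)$ of right-continuous functions *admissible* if both equal one at zero, both are at least $\pi$, and $S_T+G_1$ and $S_C+G_0$ are nonincreasing.

**Lemma 1.** *In every model, $(S_T,S_C)$ is admissible, $H(t,t)=\pi(t)$, and $H(r,t)\le B(r,t)$ for all $r,t$. In particular, Peterson's bounds $G_1\le F\le G$ hold.*

**Definition 1 (Dependence Notions).** Let $U$ and $V$ be uniform on $[0,1]$, representing the ranks of $T$ and $C$. The seven *weak* notions are:

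1. Positive quadrant dependence: $\Pr(U>x,V>y)\ge(1-x)(1-y)$.
2. Association: any two bounded nondecreasing functions of $(U,V)$ have nonnegative covariance.
3. LTD$(T|C)$: $\Pr(U\le x\mid V\le y)$ is nonincreasing in $y$.
4. LTD$(C|T)$: $\Pr(V\le y\mid U\le x)$ is nonincreasing in $x$.
5. RTI$(T|C)$: $\Pr(U>x\mid V>y)$ is nondecreasing in $y$.
6. SI$(T|C)$: $\Pr(U>x\mid V=y)$ is nondecreasing in $y$.
7. The joint distribution function is TP2.

The four *strong* notions are:

8. RTI$(C|T)$: $\Pr(V>y\mid U>x)$ is nondecreasing in $x$.
9. SI$(C|T)$: $\Pr(V>y\mid U=x)$ is nondecreasing in $x$.
10. The joint survival function is TP2.
11. There is a TP2 density.

A model satisfies the *positive* version of a notion if it has a copula under which $(U,V)$ satisfies it. It satisfies the *negative* version if $(U,1-V)$ does.

The abbreviations stand for left tail decreasing, right tail increasing and stochastically increasing. We use the following standard implications (Esary and Proschan, 1972; Nelsen, 2006, Section 5.2):

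- Every notion implies notion 1.
- Every strong notion implies notion 8.
- Notions 6 and 7 together imply all the weak notions.
- Notion 11 implies all the others.

Our bounds involve two further functions of the data:

$$
L(s):=\max_{0\le t\le s}\frac{G_1(s)-G_1(t)}{\pi(t)},\qquad R(s):=\frac{G_1(s)}{1-G_0(s)} .
$$

The ratio defining $L$ is $\Pr(Y\le s,\Delta=1\mid Y>t)$. The function $R$ is the failure frequency after discarding those censored by $s$, which Pepe and Mori (1993) use as a descriptive measure.

**Theorem 1 (Bounds under Signed Dependence).** *Fix $s>0$. Impose any nonempty collection of the eleven notions, all with the same sign. The identified set for $F(s)$ is an interval with the following endpoints.*

| Restriction | Lower endpoint | Upper endpoint |
|---|---|---|
| Positive, only weak notions | $L(s)$ | $G(s)$ |
| Positive, at least one strong notion | $F^\circ(s)$ | $G(s)$ |
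| Negative, only weak notions | $G_1(s)$ | $R(s)$ |
| Negative, at least one strong notion | $G_1(s)$ | $F^\circ(s)$ |

*Every interior point is attained by a model whose copula has a density bounded away from zero and infinity.*

**Remark 1.** The endpoints need not be attained. They depend only on the data up to time $s$, so ending follow-up at a fixed later date does not affect them.

**Remark 2.** We have $L(s)=G_1(s)$ exactly when $G_1(t)\ge G_1(s)G(t)$ for all $t\le s$. This holds when $G_1$ is a concave function of $G$, and in particular for constant cause-specific hazards $\lambda_1,\lambda_0$. In that case

$$
L(s)\le\frac{\lambda_1}{\lambda_0+\lambda_1},\qquad F^\circ(s)=1-e^{-\lambda_1s}.
$$

Taking $\lambda_0/\lambda_1$ and $\lambda_1s$ large shows that $F^\circ(s)-F(s)$ can be arbitrarily close to one under all seven positive weak notions.

**Remark 3.** A limiting case explains the last result. Divide the population into a frail and a healthy group, independently of $C$. Suppose the frail fail just before their censoring times and the healthy fail much later. Then $T$ is stochastically increasing in $C$. Yet only healthy individuals are ever censored, and Kaplan–Meier assigns them a risk they do not have.

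**Remark 4.** Suppose quadrant dependence is positive conditionally on covariates $X$. The lower bound becomes

$$
E\big[\mathbf 1\{Y>t\}\,\big(F(s\mid X)-\Delta\mathbf 1\{Y\le s\}\big)\mid X\big]\ge0,\qquad 0\le t\le s .
$$

The case $t=0$ is the Peterson inequality used by Willems et al. (2025). Positive dependence therefore adds a family of conditional moment inequalities of the same form.

**Remark 5.** If several latent times are associated, so are the minima over any two groups of them. Hence $L$ also bounds the probability of death after some causes have been eliminated.

## 3 Sensitivity Analysis

### 3.1 Bounds on the whole curve

Theorem 1 treats one date at a time. For quadrant dependence we can describe both marginal curves jointly, and we can let the restriction fail by a given amount.

**Assumption 2 (Approximate Positive Dependence).** *For a given $c\ge0$, $H(r,t)\ge S_T(r)S_C(t)-c$ for all $r,t$.*

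**Theorem 2 (Joint Identified Set).** *A pair $(S_T,S_C)$ is a locally uniform limit of the marginals of models satisfying Assumption 2 if and only if it is admissible and*

$$
S_T(r)\,S_C(t)\le B(r,t)+c\qquad\text{for all }r,t\ge0. \tag{1}
$$

*Every model satisfying Assumption 2 has $L_c\le F\le G$, where*

$$
L_c(s):=\max\Big\{G_1(s),\ \max_{0\le t\le s}\frac{G_1(s)-G_1(t)-c}{\pi(t)}\Big\}.
$$

*Each of the curves $L_c$ and $G$ is a locally uniform limit of $F$ along such models.*

Note that $L_0=L$. Because a single sequence of models approaches the whole curve, the sharp bounds on the restricted mean $E\min\{T,s\}$ are $\int_0^s\pi$ and $\int_0^s(1-L_c)$.

**Remark 6.** Consider the conclusion that the $p$-quantile of $T$ is at most $s$. It always holds if $p\le G_1(s)$. Otherwise, by Theorem 2, it holds in every model satisfying Assumption 2 if and only if

$$
c\le c^*(p,s):=\max_{0\le t\le s}\{G_1(s)-G_1(t)-p\,\pi(t)\}. \tag{2}
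$$

This is a breakdown point in the sense of Masten and Poirier (2020). As a function of $p$, it is what Martínez-Iriarte (2023) calls a quantile breakdown frontier.

### 3.2 Near independence

We next suppose that the dependence is small but of unknown sign.

**Assumption 3 (Approximate Independence).** *For a given $c\ge0$, $|H(r,t)-S_T(r)S_C(t)|\le c$ for all $r,t$.*

**Theorem 3 (Bias under Approximate Independence).** *Fix $s>0$ and impose Assumption 3 with $c<\pi(s)$.*

*(i) For every partition $0=t_0<\dots<t_m=s$,*

$$
(\pi(s)-c)\prod_{k=0}^{m-1}\frac{\pi(t_k)-c}{B(t_k,t_{k+1})+c}\ \le\ S_T(s)\ \le\ \prod_{k=0}^{m-1}\frac{B(t_{k+1},t_k)+c}{\pi(t_k)-c}.
$$

*(ii) Suppose the hazards $\lambda_j=G_j'/\pi$ are continuous and positive on $[0,s]$. As $c\downarrow0$, the supremum and the infimum of $S_T(s)$ over all such models are*

$$
S_T^\circ(s)\,\big\{1\pm2J(s)\sqrt c+o(\sqrt c)\big\},\qquad J(s):=\int_0^s\sqrt{\frac{\lambda_0(t)\lambda_1(t)}{\pi(t)}}\,dt .
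$$

**Remark 7.** The proof shows that the bounds in (i), for a suitable partition, are sharp up to $o(\sqrt c)$. We do not claim that they are exactly sharp at fixed $c$.

**Remark 8.** Along a smooth parametric family through independence, the bias and the distance $c$ both change at first order in the parameter. Such a family misses the worst case by an order of magnitude. The exponent $1/2$ also appears when the discrepancy of planar convex sets is compared with that of rectangles (Kuipers and Niederreiter, 1974).

### 3.3 Kendall's tau

Copula-based sensitivity analyses are usually indexed by Kendall's tau. This practice draws on the numerical finding of Zheng and Klein (1995) that the strength of dependence matters more than the family. The next result shows what a lower bound on tau implies by itself. Fix $s>0$ and let

$$
\omega(t):=\int_t^s\{G_1(s)-G_1(r)\}\,dG_0(r),\qquad 0\le t\le s .
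$$

**Theorem 4 (Bound from Kendall's Tau).** *Let $\tau<1$ and $t_\tau:=\min\{t\in[0,s]:4\omega(t)\le1-\tau\}$. Over all models having a copula with Kendall's tau at least $\tau$,*

$$
\inf F(s)=G_1(s)+G_0(t_\tau).
$$

Thus Peterson's lower bound improves if and only if $\tau>1-4\omega(0)$. Since $\omega(0)\le G_0(s)G_1(s)\le1/4$, knowing that tau is nonnegative never helps. With constant hazards $\omega(0)\le1/8$, so knowing that it is at least $1/2$ does not help either.

## 4 Estimation and Inference

Suppose we observe $n$ independent copies of $(Y,\Delta)$. Let $\hat G_j$, $\hat\pi$ and $\hat B$ be the empirical versions of $G_j$, $\pi$ and $B$. For $\alpha\in(0,1)$, put $\varepsilon_n:=\sqrt{\log(2/\alpha)/(2n)}$ and

$$
\hat S_c(s):=\min\Big\{1-\hat G_1(s)+\varepsilon_n,\ \inf_{t\le s:\ \hat\pi(t)>2\varepsilon_n}\frac{\hat B(s,t)+c+2\varepsilon_n}{\hat\pi(t)-2\varepsilon_n}\Big\}.
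$$

**Theorem 5 (Simultaneous Confidence Bound).** *With probability at least $1-\alpha$, both of the following hold for all $s\ge0$ and $c\ge0$:*

*(i) $1-L_c(s)\le\hat S_c(s)$;*

*(ii) $\hat S_c(s)\le1-L_c(s)+16\varepsilon_n/\pi(s)$ whenever $\pi(s)\ge8\varepsilon_n$.*

The date and the sensitivity parameter can therefore be chosen after seeing the data. At any fixed date, the confidence bound approaches the sharp bound at rate $n^{-1/2}$.

## 5 Numerical illustration: When does the sign help?

We evaluate the population bounds in two designs. In Design I, $\lambda_0=\lambda_1=1$ and $s=1$. In Design II, censoring comes early and failure late: $(\lambda_0,\lambda_1)=(1,0.05)$ up to time $1$ and $(0.05,1)$ afterwards, with $s=2$.

| | $G_1(s)$ | $L(s)$ | $F^\circ(s)$ | $R(s)$ | $G(s)$ |
|---|---|---|---|---|---|
| Design I | 0.432 | 0.432 | 0.632 | 0.762 | 0.865 |
| Design II | 0.248 | 0.619 | 0.650 | 0.669 | 0.878 |

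In Design I, the positive weak notions add nothing to Peterson's bounds. A Clayton survival copula with tau equal to $1/2$ gives $F(1)=0.81$. By Theorem 4, however, values arbitrarily close to $G_1(1)=0.432$ are compatible with a tau above $0.62$. The leading term of the worst-case bias in Theorem 3 is $1.26\sqrt c$.

In Design II, positive quadrant dependence removes more than half of Peterson's interval. It establishes that the median of $T$ is below $2$, which Peterson's bounds do not. By (2), the median remains at most $2$ for violations up to $c^*\approx0.042$.

## 6 Conclusion

The eleven notions of positive dependence yield only two sets of bounds in the competing risks model. The Kaplan–Meier curve is a valid bound under the four notions that make censoring right tail increasing in failure. Under the other seven, the sharp bound is the largest conditional cumulative incidence, which is informative when censoring tends to precede failure. A sensitivity analysis confined to a parametric copula family can therefore misjudge both the direction and the size of the bias.

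## Appendices

### A. A Family of Extremal Copulas

Let $\Phi_\theta$, $\theta\in\mathbb R$, be Frank's copula. Its density is

$$
\phi_\theta(x,y)=\frac{\theta(1-e^{-\theta})e^{-\theta(x+y)}}{\{(1-e^{-\theta})-(1-e^{-\theta x})(1-e^{-\theta y})\}^2},\qquad \phi_0\equiv1 .
$$

We use the following facts (Genest, 1987; Nelsen, 2006):

- The density is positive and smooth in $(\theta,x,y)\in\mathbb R\times[0,1]^2$.
- It is TP2 for $\theta\ge0$, and $\phi_{-\theta}(x,y)=\phi_\theta(x,1-y)$.
- $\Phi_\theta$ converges uniformly to $\min\{x,y\}$ as $\theta\to\infty$, and to $(x+y-1)_+$ as $\theta\to-\infty$.

For $q\in(0,1]$ we glue $\Phi_\theta$ to the independence copula, as in Siburg and Stoimenov (2008). The density of the result is $k(x,y)=\phi_\theta(x/q,y)$ for $x\le q$ and $k(x,y)=1$ for $x>q$. Its distribution function is

$$
K_{q,\theta}(x,y)=\max\{x,q\}\ \Phi_\theta(\min\{x/q,1\},\,y).
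$$

Let $\theta\ge0$. The function $K_{q,\theta}$ is TP2 because $\Phi_\theta$ is. Moreover, $\Pr(U\le x\mid V=y)$ equals $q\,\partial_y\Phi_\theta(x/q,y)$ for $x\le q$ and equals $x$ for $x>q$, so it is nonincreasing in $y$. Hence $K_{q,\theta}$ satisfies notions 6 and 7, and with them all the weak notions. For $q=1$ it satisfies all eleven. By reflection, the same statements hold for the negative versions when $\theta\le0$.

**Lemma 2.** *For every $q\in(0,1]$ and $\theta\in\mathbb R$ there is a model with copula $K_{q,\theta}$. Its marginal distribution functions $x_\theta$ for $T$ and $y_\theta$ for $C$ are continuous and strictly increasing on $[0,\infty)$. For fixed $q$ and $s>0$, the map $\theta\mapsto x_\theta(s)$ is continuous and equals $F^\circ(s)$ at $\theta=0$. Moreover:*

*(a) if $q=1$, then $x_\theta(s)\to G(s)$ as $\theta\to\infty$;*

*(b) if $q=1$, then $x_\theta(s)\to G_1(s)$ as $\theta\to-\infty$;*

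*(c) if $q>L(s)$, then $x_\theta(s)<q$ for all sufficiently large $\theta$;*

*(d) if $q<R(s)$, then $x_\theta(s)>q$ for all sufficiently negative $\theta$.*

*Proof.* Put $m_1(x,y)=\int_y^1k(x,y')\,dy'$ and $m_0(x,y)=\int_x^1k(x',y)\,dx'$. Consider the system

$$
dx=\frac{dG_1}{m_1(x,y)},\qquad dy=\frac{dG_0}{m_0(x,y)},\qquad x(0)=y(0)=0. \tag{A.1}
$$

Use $G$ as the time variable, so that the numerators become bounded measurable functions. Let $\bar K(x,y)=\Pr(U>x,V>y)$. Along any solution, $d\bar K=-m_1dx-m_0dy=-dG$. Therefore

$$
\bar K(x(t),y(t))=\pi(t). \tag{A.2}
$$

It follows that $1-x\ge\pi$, $1-y\ge\pi$ and $m_j\ge\pi\min k>0$.

On $\{x\le q\}$ the functions $m_j$ are smooth in $(\theta,x,y)$. So (A.1) has a unique solution up to the time $t_q\le\infty$ at which $x$ reaches $q$. If $t_q<\infty$, then afterwards $m_1=1-y$ and $m_0=1-x$, and the solution continues as

$$
1-x(t)=(1-q)\frac{S_T^\circ(t)}{S_T^\circ(t_q)},\qquad 1-y(t)=(1-y(t_q))\frac{S_C^\circ(t)}{S_C^\circ(t_q)} .
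$$

For continuity in $\theta$, extend the first-stage coefficients beyond $x=q$ as $m_j(\min\{x,q\},y)$. They are locally Lipschitz, so the solution depends continuously on $\theta$ on bounded intervals up to and slightly beyond $t_q$. Since $x$ is strictly increasing, $t_q$ is continuous in $\theta$ wherever it is finite. The last display then shows that $x_\theta(s)$ is continuous in $\theta$. At $\theta=0$ the solution is $(F^\circ,1-S_C^\circ)$.

Draw $(U,V)$ from $K_{q,\theta}$, and set $T=\inf\{t:x(t)\ge U\}$ and $C=\inf\{t:y(t)\ge V\}$. Then

$$
\Pr(T\le t,\ T<C)=\int_0^tm_1(x,y)\,dx=G_1(t),
$$

and likewise $\Pr(C\le t,\ C<T)=G_0(t)$. The total mass of $G_0+G_1$ is one, so there are no ties and this law is a model.

We now prove the four limits, dropping the subscript $\theta$.

*(a)* Fix $t<s$. Then

$$
0<G_1(s)-G_1(t)\le\Pr(U\le x(s),\,V>y(t))=(x(s)-y(t))_++o(1).
$$

So $x(s)>y(t)$ for large $\theta$. By (A.2), $\max\{x(t),y(t)\}\to G(t)$, and hence $\liminf x(s)\ge G(t)$. Let $t\uparrow s$ and use $x(s)\le G(s)$.

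*(b)* By (A.2) and $\pi(s)>0$, we have $x(s)+y(s)\to G(s)$. The claim follows because $x(s)\ge G_1(s)$ and $y(s)\ge G_0(s)$.

*(c)* Fix $\eta$ with $0<\eta<(q-L(s))\pi(s)$. Given $U\le q$, the pair $(U/q,V)$ has copula $\Phi_\theta$. Thus

$$
\beta_\theta:=\Pr(U\le q,\ U\ge qV+\eta)\to0\qquad\text{as }\theta\to\infty .
$$

Suppose $x(s)\ge q$, so that $t_q\le s$. Let $t$ be the last time in $[0,t_q]$ at which $x(t)\le qy(t)+\eta$. It exists because the inequality holds at zero.

If $x(t)<U\le q$, then $t<T\le t_q$, so $U=x(T)>qy(T)+\eta$. If also $U<qV+\eta$, then $V>y(T)$, which means that the failure is observed. Consequently,

$$
G_1(s)-G_1(t)\ \ge\ q-x(t)-\beta_\theta\ \ge\ q(1-y(t))-\eta-\beta_\theta\ \ge\ q\pi(t)-\eta-\beta_\theta .
$$

Dividing by $\pi(t)\ge\pi(s)$ gives $L(s)\ge q-(\eta+\beta_\theta)/\pi(s)$. For large $\theta$ this contradicts the choice of $\eta$.

*(d)* By continuity there is $t<s$ with $G_1(t)\ge q(1-G_0(t))$. If $x(s)\le q$, then

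$$
0<G_1(s)-G_1(t)\le\Pr(t<T\le s,\ C>t)\le\Pr(G_1(t)<U\le q,\ V>G_0(t)).
$$

As $\theta\to-\infty$, the right side tends to $(q(1-G_0(t))-G_1(t))_+=0$. So $x(s)\le q$ is impossible for sufficiently negative $\theta$. ∎

### B. The Order-Preserving Completion

The second construction lets censored individuals fail in the order in which they were censored, and treats failed individuals symmetrically.

**Lemma 3.** *Let $(S_T,S_C)$ be admissible.*

*(i) There is a law of $(T,C)$ with these marginals and with*

$$
H(r,t)=\min\{S_T(r),\,S_C(t),\,B(r,t)\}.
$$

*It is a model if $S_T>\pi$ and $S_C>\pi$ on $(0,\infty)$.*

*(ii) For $0<\epsilon<1$, define*

$$
S_{T,\epsilon}:=S_T^{1-\epsilon}(S_T^\circ)^\epsilon,\qquad S_{C,\epsilon}:=S_C^{1-\epsilon}(S_C^\circ)^\epsilon .
$$

*This pair is admissible and satisfies the strict inequalities in (i). It converges locally uniformly to $(S_T,S_C)$ as $\epsilon\downarrow0$.*

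*Proof.* *(i)* Let $D_1=1-S_T-G_1$ and $D_0=1-S_C-G_0$. By admissibility, these functions are nondecreasing and right-continuous, with $0\le D_1\le G_0$ and $0\le D_0\le G_1$. Draw $(Y,\Delta)$ from the observed law and set

$$
\begin{aligned}
C=Y,\quad T&=\inf\{r:D_1(r)\ge G_0(Y)\}&&\text{if }\Delta=0,\\
T=Y,\quad C&=\inf\{t:D_0(t)\ge G_1(Y)\}&&\text{if }\Delta=1.
\end{aligned} \tag{A.3}
$$

The imputed time is at least $Y$, because the $G_j$ are strictly increasing. Under the strict inequalities it exceeds $Y$, by right-continuity, so the law is a model.

On $\{\Delta=0\}$, the variable $G_0(Y)$ is distributed as Lebesgue measure on $[0,G_0(\infty)]$. Hence $\Pr(T\le r)=G_1(r)+D_1(r)=1-S_T(r)$. For $t\le r$,

$$
\Pr(T>r,\ C\le t)=\Pr\big(\Delta=0,\ D_1(r)<G_0(Y)\le G_0(t)\big)=(G_0(t)-D_1(r))_+ .
$$

Subtracting this from $S_T(r)$ gives $H(r,t)=\min\{S_T(r),B(r,t)\}$. The marginal of $C$ and the case $r\le t$ are symmetric. The stated formula follows because $H$ never exceeds either marginal.

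*(ii)* Let $t<r$ and $\delta=G_1(r)-G_1(t)$. Admissibility of both pairs and Hölder's inequality give

$$
S_{T,\epsilon}(t)\ge(S_T(r)+\delta)^{1-\epsilon}(S_T^\circ(r)+\delta)^\epsilon\ge S_{T,\epsilon}(r)+\delta .
$$

So $S_{T,\epsilon}+G_1$ is nonincreasing. On $(0,\infty)$ we have $S_T^\circ=\pi/S_C^\circ>\pi$, and hence $S_{T,\epsilon}>\pi$. Convergence is locally uniform because $S_T$ and $S_T^\circ$ lie between $\pi$ and $1$. The same arguments apply to $C$. ∎

### C. Proofs

***Proof of Lemma 1.*** The events $\{Y\le r,\Delta=1\}$, $\{Y\le t,\Delta=0\}$ and $\{T>r,C>t\}$ are disjoint, so $H\le B$. Next, $\{Y>t\}=\{T>t,C>t\}$ gives $H(t,t)=\pi(t)$ and $S_T,S_C\ge\pi$. Finally, $\{t<Y\le r,\Delta=1\}\subset\{t<T\le r\}$ shows that $S_T+G_1$ is nonincreasing, and similarly for $S_C+G_0$. ∎

***Proof of Theorem 1.*** We first show that the bounds are valid. The endpoints $G_1(s)$ and $G(s)$ come from Lemma 1.

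Under positive quadrant dependence, for $t\le s$,

$$
S_T(s)\pi(t)\le S_T(s)S_C(t)\le H(s,t)\le B(s,t)=\pi(t)-\{G_1(s)-G_1(t)\}.
$$

This gives $F(s)\ge L(s)$. Under negative quadrant dependence,

$$
\pi(s)=H(s,s)\le S_T(s)S_C(s)\le S_T(s)(1-G_0(s)),
$$

which gives $F(s)\le R(s)$.

Under positive RTI$(C|T)$, the probability $\Pr(C>t\mid T>r)$ is nondecreasing in $r$. For $t<r$ we get $\pi(t)/S_T(t)\le B(r,t)/S_T(r)$, and so

$$
\frac{S_T(r)}{S_T(t)}\le1-\frac{G_1(r)-G_1(t)}{\pi(t)}\le\exp\Big\{-\frac{G_1(r)-G_1(t)}{\pi(t)}\Big\}.
$$

Multiply over a partition of $[0,s]$ and let its mesh tend to zero. This yields $S_T(s)\le S_T^\circ(s)$.

Under negative RTI$(C|T)$, for $t<r$ we have $\Pr(C>r\mid T>r)\le\Pr(C>r\mid T>t)$. Thus $\pi(r)/S_T(r)\le B(t,r)/S_T(t)$, and

$$
\frac{S_T(t)}{S_T(r)}\le1+\frac{G_1(r)-G_1(t)}{\pi(r)}\le\exp\Big\{\frac{G_1(r)-G_1(t)}{\pi(r)}\Big\}.
$$

The same limit yields $S_T(s)\ge S_T^\circ(s)$. By the implications following Definition 1, all four rows of the table are valid.

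For sharpness we combine Lemma 2 with the intermediate value theorem.

- Take $q=1$. By parts (a) and (b), every value in $[F^\circ(s),G(s))$ is attained with $\theta\ge0$, and every value in $(G_1(s),F^\circ(s)]$ with $\theta\le0$. These copulas satisfy all eleven notions with the required sign.
- Take a target value $q\in(L(s),F^\circ(s))$ and use the family $K_{q,\theta}$. We have $x_0(s)>q$, while $x_\theta(s)<q$ for large $\theta$ by part (c). So some $\theta>0$ gives $F(s)=q$, with all the positive weak notions satisfied.
- For a target value $q\in(F^\circ(s),R(s))$, part (d) similarly gives some $\theta<0$ with $F(s)=q$. All the negative weak notions are satisfied.

Each of these copulas has a density bounded away from zero and infinity. ∎

***Proof of Theorem 2.*** Admissibility and (1) are necessary by Lemma 1, and both are preserved under locally uniform limits.

Conversely, let $(S_T,S_C)$ be admissible and satisfy (1). The pair $(S_T^\circ,S_C^\circ)$ also satisfies (1), by Lemma 1 applied to the independent model. Hence so does the geometric mean $(S_{T,\epsilon},S_{C,\epsilon})$. Lemma 3 provides a model with these marginals and with

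$$
H(r,t)=\min\{S_{T,\epsilon}(r),S_{C,\epsilon}(t),B(r,t)\}\ge S_{T,\epsilon}(r)S_{C,\epsilon}(t)-c .
$$

Letting $\epsilon\downarrow0$ proves the characterization.

The inequality $F\ge L_c$ follows from (1), $S_C\ge\pi$ and $F\ge G_1$. For sharpness we check that $(1-L_c,\pi)$ is admissible and satisfies (1).

The function $L_c$ is continuous and vanishes at zero. It is at most $G$, because for $t\le s$,

$$
\frac{G_1(s)-G_1(t)}{\pi(t)}\le1-\frac{\pi(s)}{\pi(t)}\le G(s).
$$

When $s$ increases, every term in the maximum defining $L_c(s)$ increases at least as much as $G_1(s)$, and new terms are added. So $L_c-G_1$ is nondecreasing, and the pair is admissible.

For $t\le r$, inequality (1) holds by the definition of $L_c(r)$. For $t>r$ it holds because $\pi(t)\le B(r,t)$.

Finally, $(\pi,\pi)$ is admissible, and $\pi(r)\pi(t)\le\pi(\max\{r,t\})\le B(r,t)$. This gives the curve $G$. ∎

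***Proof of Theorem 3.*** *(i)* Lemma 1 and Assumption 3 give

$$
S_T(t_{k+1})S_C(t_k)\le B(t_{k+1},t_k)+c,\qquad S_T(t_k)S_C(t_k)\ge\pi(t_k)-c>0 .
$$

Divide the first inequality by the second and multiply over $k$ to obtain the upper bound. Exchanging the roles of $T$ and $C$ gives an upper bound on $S_C(s)$. The lower bound then follows from $S_T(s)\ge(\pi(s)-c)/S_C(s)$.

*(ii), outer bounds.* Define

$$
\xi(t):=\int_0^t\sqrt{\lambda_0\lambda_1\pi},\qquad\text{so that}\qquad J(s)=\int_0^s\frac{d\xi}{\pi}.
$$

Split $[0,s]$ into $m=\lceil\xi(s)/(2\sqrt c)\rceil$ cells on which $\xi$ has equal increments $h=2\sqrt c\,(1+o(1))$. The mesh is $O(\sqrt c)$. Let $a_k$ and $b_k$ be the increments of $\Lambda_1$ and $\Lambda_0$ on cell $k$. By uniform continuity of the hazards, uniformly in $k$,

$$
\frac{G_1(t_{k+1})-G_1(t_k)}{\pi(t_k)}=a_k-\frac{a_k(a_k+b_k)}2+o(c),\qquad a_kb_k=\frac{h^2}{\pi(t_k)}+o(c).
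$$

The $k$th factor of the upper bound is

$$
1-\frac{G_1(t_{k+1})-G_1(t_k)-2c}{\pi(t_k)-c}.
$$

By a second-order expansion, its logarithm equals

$$
-a_k+\frac{a_kb_k}2+\frac{2c}{\pi(t_k)}+o(c)=-a_k+2\sqrt c\,\frac{h}{\pi(t_k)}+o(c).
$$

Summing over the $O(c^{-1/2})$ cells gives

$$
\log S_T(s)\le-\Lambda_1(s)+2J(s)\sqrt c+o(\sqrt c),
$$

with a remainder that depends only on the observed law. The same bound holds for $S_C$ with $\Lambda_0$ in place of $\Lambda_1$. Since $S_T(s)S_C(s)\ge\pi(s)-c$, we also get

$$
\log S_T(s)\ge-\Lambda_1(s)-2J(s)\sqrt c-o(\sqrt c).
$$

*(ii), attainment.* We first construct a smooth function $\zeta$ on $\mathbb R$ such that

$$
|\zeta|\le1,\qquad \zeta''\le\rho\ \text{ for some }\rho\in(0,1),\qquad \zeta'\text{ has compact support}. \tag{A.4}
$$

Take $\kappa_0\in(0,2)$ and $\rho\in(\kappa_0^2/4,1)$. Consider the continuous function that vanishes outside $[-\eta,\kappa_0/\rho]$, equals $-\kappa_0$ at zero, and is linear on each side of zero. Its integral is $-\kappa_0\eta/2-\kappa_0^2/(2\rho)$, which exceeds $-2$ for small $\eta$. It therefore has an antiderivative with values in $[-1,1]$.

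Mollifying that antiderivative gives a function satisfying (A.4), with $\zeta'(0)$ as close to $-\kappa_0$ as we wish. Replacing $\zeta(w)$ by $\zeta(-w)$ preserves (A.4). Thus $\kappa:=-\zeta'(0)$ can be taken arbitrarily close to $2$ or to $-2$.

Fix such a $\zeta$, and a smooth $\psi$ with values in $[0,1]$ and compact support in $(0,s)$. Define

$$
P(r,t):=c\,\psi(r)\psi(t)\,\zeta\Big(\frac{\xi(r)-\xi(t)}{\sqrt c}\Big)
$$

on $[0,s]^2$, and $P:=0$ elsewhere. Then $|P|\le c$. Let $e(t)=P(t,t)$, and let $e_1(t)$ be $\partial_rP(r,t)$ evaluated at $r=t$. Uniformly in $t$, both $e$ and $e'$ are $O(c)$, and

$$
e_1=-\kappa\sqrt c\,\psi^2\xi'+O(c).
$$

For small $c$, set

$$
S_T(t):=\exp\Big\{-\int_0^t\frac{dG_1(r)+e_1(r)\,dr}{\pi(r)-e(r)}\Big\},\qquad S_C:=\frac{\pi-e}{S_T},
$$

$$
H(r,t):=S_T(r)S_C(t)+P(r,t).
$$

As $c\downarrow0$, the pair $(S_T,S_C)$ converges to $(S_T^\circ,S_C^\circ)$ in $C^1[0,s]$. After time $s$, each function is a constant multiple of its limit. So both are survival functions for small $c$.

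The function $H$ is the survival function of their product law plus a signed measure on $(0,s)^2$ with zero marginals. That measure has density

$$
\partial_r\partial_tP=-\psi(r)\psi(t)\,\zeta''\Big(\frac{\xi(r)-\xi(t)}{\sqrt c}\Big)\xi'(r)\xi'(t)+O(\sqrt c).
$$

Let $f^\circ(r,t)=(S_T^\circ)'(r)(S_C^\circ)'(t)$. This function is continuous and positive on $[0,s]^2$, and $f^\circ(t,t)=\xi'(t)^2$. The leading term in the last display vanishes unless $|r-t|=O(\sqrt c)$, and there $\xi'(r)\xi'(t)=f^\circ(r,t)+o(1)$. So the total density on $(0,s)^2$ is at least $(1-\rho)f^\circ-o(1)$, which is positive for small $c$.

Thus $H$ defines a probability law with marginals $S_T$ and $S_C$, and it satisfies Assumption 3. It has $H(t,t)=\pi(t)$. It has no ties, since it has a density on $(0,s)^2$, is a product law elsewhere, and $\pi(t)\to0$. Its observed failures have measure $-S_C\,dS_T-e_1\,dt=dG_1$. It is therefore a model, and

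$$
\log S_T(s)=-\Lambda_1(s)+\kappa\sqrt c\int_0^s\psi^2\,\frac{d\xi}{\pi}+O(c).
$$

Let $c\downarrow0$ first. Then let $\psi\uparrow1$ on $(0,s)$ and $\kappa\to\pm2$. This matches the outer bounds. ∎

***Proof of Theorem 4.*** Let primes denote an independent copy. Kendall's tau equals $1-4\Pr(U>U',V<V')$. The event $\{T>T',C<C'\}$ is contained in $\{U>U',V<V'\}$. It occurs whenever $C\le s<T$ and the copy has an observed failure in $(C,s]$. Therefore

$$
\frac{1-\tau}4\ \ge\ E\big[\mathbf 1\{C\le s<T\}\,\{G_1(s)-G_1(C)\}\big].
$$

Write $F(s)=G_1(s)+G_0(t)$ with $t\in[0,s]$. On $\{C\le s<T\}$, the distribution of $C$ is dominated by $dG_0$ and has mass $G_0(s)-G_0(t)$. The integrand is decreasing in $C$, so the expectation is at least $\omega(t)$. Hence $t\ge t_\tau$, which proves validity.

For sharpness, note that $\omega$ is continuous and strictly decreasing, with $\omega(s)=0$. Thus $t_\tau<s$, and any $t\in(t_\tau,s)$ has $4\omega(t)<1-\tau$. Fix such a $t$ and $\delta>0$. Choose a continuous nondecreasing $D_1\le G_0$ that equals $G_0$ outside $(t,s+\delta)$ and equals $G_0(t)$ on $[t,s]$. Apply (A.3) to the admissible pair $(1-G_1-D_1,\pi)$.

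In the resulting law $C=Y$. Also $T=Y$, except for individuals censored in $(t,s+\delta)$, who have $Y\le T\le s+\delta$. Censored individuals fail in the order of their censoring times. So $T>T'$ and $C<C'$ can occur only if the first individual is censored in $(t,s+\delta)$ and the second has an observed failure in $(Y,s+\delta)$. The probability of this is at most

$$
\int_t^{s+\delta}\{G_1(s+\delta)-G_1(r)\}\,dG_0(r),
$$

which tends to $\omega(t)$ as $\delta\downarrow0$. Both marginals are continuous and put no mass at infinity. For small $\delta$, the unique copula of this law therefore has Kendall's tau strictly above $\tau$.

Now use Lemma 3(ii) to replace this law by models. By the formula in Lemma 3(i), their joint and marginal survival functions converge pointwise as $\epsilon\downarrow0$. Copulas are uniformly Lipschitz and the limiting marginals are continuous, so their copulas converge uniformly. Kendall's tau is continuous under uniform convergence, so it eventually exceeds $\tau$. Along these models, $F(s)\to G_1(s)+G_0(t)$. Finally let $t\downarrow t_\tau$. ∎

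***Proof of Theorem 5.*** Let $Z=(1-2\Delta)e^{-Y}$. Then $G_1(r)=\Pr(Z\le-e^{-r})$ and $G_0(t)=\Pr(Z\ge e^{-t})$. By Massart (1990), the supremum distance between the empirical and true distribution functions of $Z$ exceeds $\varepsilon_n$ with probability at most $2e^{-2n\varepsilon_n^2}=\alpha$.

Outside that event, $|\hat G_j-G_j|\le\varepsilon_n$, $|\hat B-B|\le2\varepsilon_n$ and $|\hat\pi-\pi|\le2\varepsilon_n$ everywhere. Part (i) follows by termwise comparison with

$$
1-L_c(s)=\min\Big\{1-G_1(s),\ \min_{t\le s}\frac{B(s,t)+c}{\pi(t)}\Big\}.
$$

For part (ii), suppose first that this minimum equals $1-G_1(s)$. Then $\hat S_c(s)$ exceeds it by at most $2\varepsilon_n$. Otherwise the minimum equals $w=(B(s,t)+c)/\pi(t)\le1$ for some $t\le s$. Since $\pi(t)\ge\pi(s)\ge8\varepsilon_n$,

$$
\hat S_c(s)-w\le\frac{w\pi(t)+4\varepsilon_n}{\pi(t)-4\varepsilon_n}-w=\frac{4\varepsilon_n(1+w)}{\pi(t)-4\varepsilon_n}\le\frac{16\varepsilon_n}{\pi(s)} .
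$$

∎
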